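\documentclass[letterpaper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbF}{\mathbb F}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Hypergraph Suspensions of Even Cycles via $2\times 2$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee constructed triple systems on $n$ vertices with $\Omega(n^{7/3})$ triples and no $C_6$ in any vertex link, and others with $\Omega(n^{11/5})$ triples and no $C_8$ in any vertex link.
We give a short, self-contained proof of this theorem.
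Our triples are defined by a product in a group, which makes all links isomorphic, and short cycles are excluded by comparing one coefficient in two products of $2\times2$ matrices.
The argument works over every finite field and for every even cycle, and it extends the Lazebnik--Ustimenko--Woldar lower bound from graphs to suspensions.
\end{abstract}

\begin{center}{\small\textbf{Keywords:} Tur\'an number, suspension, link graph, girth, matrix group.}\end{center}

\section{Introduction}

An $r$-graph is a family of $r$-element subsets, called edges, of a vertex set.
Given an $r$-graph $F$, we write $\ex_r(n,F)$ for the maximum number of edges in an $r$-graph on $n$ vertices that is \emph{$F$-free}, meaning that no subgraph is isomorphic to $F$.

For the even cycle $C_{2\ell}$ with $\ell\ge2$ fixed, the standard estimates are
\begin{equation}
\label{eq:graphs}
\ex_2(n,C_{2\ell})=\Omega\left(n^{1+1/\lceil(3\ell-3)/2\rceil}\right)
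\quad\text{and}\quad
\ex_2(n,C_{2\ell})=O\left(n^{1+1/\ell}\right).
\end{equation}
The upper bound is a theorem of Bondy and Simonovits~\cite{BS}.
It has the right order for $\ell\in\{2,3,5\}$, as Wenger's graphs~\cite{Wenger}, among others, show.
Lazebnik, Ustimenko and Woldar~\cite{LUW} obtained the lower bound from the components of the graphs $\D(k,q)$ of Lazebnik and Ustimenko~\cite{LU}, and Taranchuk~\cite{Taranchuk} later simplified the proof that these graphs have large girth.
More history can be found in~\cite{FS}.

\subsection{3-Graphs}

The \emph{link} of a vertex $x$ in a 3-graph is the graph on the remaining vertices whose edges are the pairs that form an edge together with $x$.
The \emph{hypergraph suspension} $\widetilde G$ of a graph $G$ arises by inserting one and the same new vertex into every edge of $G$; see~\cite{CGKZ} for an overview.
A 3-graph is therefore $\widetilde G$-free exactly when all its links are $G$-free.
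Summing the upper bound of (\ref{eq:graphs}) over the links gives
\begin{equation}
\label{eq:upper}
\ex_3(n,\widetilde C_{2\ell})=O(n^{2+1/\ell}).
\end{equation}
Mubayi~\cite{Mubayi} showed that this is tight for $\ell=2$, and Mukherjee~\cite{Mukherjee} did so for $\ell=3$.
Our purpose is to give a simple proof of the main theorem of~\cite{Mukherjee}, in the following stronger form.

\begin{thm}
\label{thm:main}
Let $q$ be a prime power and $k$ a positive integer. There is a 3-partite 3-graph $H_3(k,q)$ such that:
\begin{enumerate}
\item it has $3q^k$ vertices and $q^{2k+1}$ edges,
\item any two of its vertices have isomorphic links, and
\item it is $\widetilde C_{2\ell}$-free whenever $2\le\ell\le 2k/3+1$. In particular, $H_3(3,q)$ is $\widetilde C_6$-free and $H_3(5,q)$ is $\widetilde C_8$-free.
\end{enumerate}
\end{thm}

Theorem~1.2 of~\cite{Mukherjee} is this existence statement with $q$ a power of $3$, with the second property for $k\le6$, and with the two particular cases of the third.
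Taking $k=\lceil(3\ell-3)/2\rceil$, letting $q$ be the largest power of $2$ with $3q^k\le n$, and adding isolated vertices, we obtain the next result.

\begin{cor}
\label{cor:main}
For every fixed $\ell\ge2$,
\[
\ex_3(n,\widetilde C_{2\ell})=\Omega\left(n^{2+1/\lceil(3\ell-3)/2\rceil}\right).
\]
Thus $\ex_3(n,\widetilde C_8)=\Omega(n^{11/5})$ and, by (\ref{eq:upper}), $\ex_3(n,\widetilde C_6)=\Theta(n^{7/3})$.
\end{cor}

For $\ell\ge6$ this improves on the exponent $2+1/(2\ell-1)$ given by random deletion~\cite{Mukherjee}, which is listed as the best known in~\cite{Liu}.

The proof in~\cite{Mukherjee} starts from a three-variable version of the equations of $\D(k,q)$.
It uses five families of automorphisms in characteristic $3$ to reduce the links to two types, finds an isomorphism between the two types for $k\le6$, and then quotes the girth of $\D(k,q)$.
Recently, Liu~\cite{Liu} found a much shorter route to the result for $\widetilde C_6$, and also proved that (\ref{eq:upper}) is tight for $\ell=5$, by building hypergraphs whose links are Wenger graphs.
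Since Wenger graphs contain $8$-cycles, those hypergraphs do not give the result for $\widetilde C_8$.

In our proof the links are isomorphic by associativity, and a single computation excludes all the short cycles.
It has no separate cases for $C_6$ and $C_8$ and quotes no result on girth.
For $\widetilde C_6$ alone it is comparable in length to the arguments of Liu and Wenger taken together; the saving is in the theorem as a whole.

\begin{rmk}
The ingredients have clear precedents.
Mubayi's construction~\cite{Mubayi} also defines edges by a condition on the product of their vertices, in a commutative setting, and Byrne and Tait~\cite{BT} apply Sidon-type sets in nonabelian groups to other Tur\'an problems.
Obtaining large girth by reducing a free group of matrices is an idea of Margulis~\cite{Margulis}, used over polynomial rings by Tillich and Z\'emor~\cite{TZ}.
The absence of relations between upper and lower elementary matrices with nonconstant polynomial entries is classical; see Nagao~\cite{Nagao}.
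The graphs $\D(k,q)$ themselves originate in the affine Lie algebra associated with $\mathfrak{sl}_2$, and our links only recover the lower bound in (\ref{eq:graphs}).
What we add is a realization of that bound in which both sides of the graph are a single group, so that passing to 3-graphs takes no further work.
\end{rmk}

\subsection{Graphs}

As a complement, we show that Liu's method can also be made to reach $\widetilde C_8$ when $q$ is odd.
Let $f(x,y)\in\bbF_q^{k-1}$ consist of the first $k-1$ terms of the sequence
\[
xy,\ xy^2,\ x^2y,\ x^2y^2,\ 0,\ 0,\ \ldots.
\]
Let $W(k,q)$ be the bipartite graph on two copies of $\bbF_q\times\bbF_q^{k-1}$ in which $(x,u)$ is joined to $(y,v)$ when $u+v=f(x,y)$.

\begin{prop}
\label{prop:monomial}
For odd $q$, the graph $W(3,q)$ is $C_6$-free and the graph $W(5,q)$ is $C_8$-free.
\end{prop}

The statement is known: $W(3,q)$ is a Wenger graph, and Gupta and Taranchuk~\cite[Lemma~2.1]{GT} showed that for odd $q$ the graph $W(5,q)$ is isomorphic to $\D(5,q)$, which has girth at least $10$ by~\cite{LU}.
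We give a direct proof that bypasses $\D(5,q)$.

\medskip
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:wenger}, which is not needed for it, proves Proposition~\ref{prop:monomial} and describes the resulting 3-graphs.

\section{Lower bounds on $\ex_3(n,\widetilde C_{2\ell})$}
\label{sec:main}

We first attach a graph and a 3-graph to any subset of a group, and then choose the group and the subset.

\subsection{The 3-graphs $H(\Gamma,S)$}

\begin{defn}[The product graph and the product 3-graph]
Let $\Gamma$ be a finite group and $S\subseteq\Gamma$.
The bipartite graph $G(\Gamma,S)$ has two copies of $\Gamma$ as its parts, and $(x,y)$ is an edge when $xy\in S$.
The 3-partite 3-graph $H(\Gamma,S)$ has three copies of $\Gamma$ as its parts, and $(x,y,w)$ is an edge when $xyw\in S$.
\end{defn}

\begin{lemma}
\label{lem:links}
$H(\Gamma,S)$ has $|\Gamma|^2|S|$ edges, and each of its links is a copy of $G(\Gamma,S)$ together with $|\Gamma|-1$ isolated vertices.
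\end{lemma}

\begin{proof}
Each pair $(x,y)$ extends to exactly $|S|$ edges.
In the link of a vertex $g$, the other vertices of its own part are isolated.
Depending on that part, the edges of the link are the pairs $(x,y)$ with $(gx)y\in S$, with $(xg)y\in S$, or with $x(yg)\in S$.
Multiplication by $g$ permutes $\Gamma$, so each of these graphs is isomorphic to $G(\Gamma,S)$.
\end{proof}

\subsection{The groups $\Gamma(k,q)$}

Put $m=\lfloor2k/3\rfloor+1$ and $R=\bbF_q[z]/(z^{m+1})$.
The cases $k=3$ and $k=5$ correspond to $m=3$ and $m=4$.
Let $P$ be the set of all matrices in $\SL_2(R)$ of the form
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}
1+a_2z^2+a_4z^4+\cdots & b_1z+b_3z^3+b_5z^5+\cdots\\
b_1z+c_3z^3+c_5z^5+\cdots & 1+d_2z^2+d_4z^4+\cdots
\end{pmatrix}.
\]
Here the diagonal contains only even powers of $z$, while the other two entries contain only odd powers and have the same linear coefficient.
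Multiplication preserves the parity pattern and the constant terms, and it adds the linear coefficients.
Hence $P$ is a subgroup of the finite group $\SL_2(R)$.

Any choice of $a,b,c$ of this form gives exactly one element of $P$, since $a$ is a unit and $d=(1+bc)/a$ has the required form.
So $P$ is freely parametrized by the terms with subscript at most $m$ in the list
\[
b_1,\ a_2,\ b_3,\ c_3,\ a_4,\ b_5,\ c_5,\ a_6,\ \ldots.
\]
There are $k$ such terms if $3\nmid k$.
If $3\mid k$ there are $k+1$, the last being $c_m$, and we discard it by passing to a quotient.
To this end, let
\[
N=\{I\}\ \text{ if }3\nmid k,
\qquad
N=\left\{\begin{pmatrix}1&0\\ tz^m&1\end{pmatrix}:t\in\bbF_q\right\}\ \text{ if }3\mid k.
\]
Since $z^{m+1}=0$, the elements of $N$ commute with every matrix congruent to $I$ modulo $z$.
In particular $N$ is a central subgroup of $P$, and $|P/N|=q^k$.
Note also that left multiplication by an element of $N$ does not change the first row of a matrix.

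\begin{defn}[The group $\Gamma(k,q)$ and the set $S$]
For $t\in\bbF_q$, let
\[
U(t)=\begin{pmatrix}1&tz\\0&1\end{pmatrix},\qquad
L(t)=\begin{pmatrix}1&0\\tz&1\end{pmatrix},\qquad
s(t)=U(t)L(t)=\begin{pmatrix}1+t^2z^2&tz\\tz&1\end{pmatrix}\in P.
\]
Set $\Gamma=\Gamma(k,q)=P/N$ and $S=\{s(t)N:t\in\bbF_q\}$.
\end{defn}

The matrices $s(t)$ have distinct first rows, so $|S|=q$.
We shall use the identities $U(t)U(t')=U(t+t')$ and $L(t)L(t')=L(t+t')$.

\begin{prop}
\label{prop:girth}
$G(\Gamma,S)$ is $C_{2\ell}$-free for $2\le\ell\le m$.
\end{prop}

\begin{proof}
Suppose that $x_1,y_1,\ldots,x_\ell,y_\ell$ is a cycle, with the $x_i$ in the first part and indices taken modulo $\ell$.
Write $x_iy_i=s(\alpha_i)N$ and $x_{i+1}y_i=s(\beta_i)N$.
Then $\alpha_i\ne\beta_i$ because $x_i\ne x_{i+1}$, and $\alpha_i\ne\beta_{i-1}$ because $y_i\ne y_{i-1}$.
The elements
\[
x_ix_{i+1}^{-1}=s(\alpha_i)s(\beta_i)^{-1}N=U(\alpha_i)L(\alpha_i-\beta_i)U(-\beta_i)N,
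\qquad i=1,\ldots,\ell,
\]
have product $1$ in $\Gamma$, so the corresponding product of matrices is some $K\in N$.
As $K=U(-\beta_\ell)KU(\beta_\ell)$, merging neighboring factors $U$ gives
\[
U(t_1)L(t_2)\cdots U(t_{2\ell-1})L(t_{2\ell})=K,
\]
where all of $t_{2i-1}=\alpha_i-\beta_{i-1}$ and $t_{2i}=\alpha_i-\beta_i$ are nonzero.
Move the last $\ell$ factors to the other side:
\begin{equation}
\label{eq:halves}
\underbrace{U(t_1)L(t_2)\cdots}_{\ell\text{ factors}}
\;=\;K\,\underbrace{L(-t_{2\ell})U(-t_{2\ell-1})\cdots}_{\ell\text{ factors}}.
\end{equation}

We compare first rows, so $K$ may be ignored, and we look at the coefficient of $z^\ell$, which is well defined since $\ell\le m$.
In terms of the matrix units $E_{ij}$, we have $U(t)=I+tzE_{12}$ and $L(t)=I+tzE_{21}$.
The only way to obtain $z^\ell$ from $\ell$ such factors is to take the linear term of each.
On the left of (\ref{eq:halves}) this gives $t_1\cdots t_\ell\,E_{12}E_{21}E_{12}\cdots$, a nonzero multiple of $E_{11}$ or $E_{12}$, whose first row is nonzero.
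On the right it gives a multiple of $E_{21}E_{12}E_{21}\cdots$, whose first row is zero.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_3(k,q)=H(\Gamma(k,q),S)$.
Since $|\Gamma|=q^k$ and $|S|=q$, Lemma~\ref{lem:links} gives the first two properties.
By the same lemma and Proposition~\ref{prop:girth}, no link contains $C_{2\ell}$ for $2\le\ell\le\lfloor2k/3\rfloor+1$, which is the third.
\end{proof}

\begin{rmk}
Nothing is special to triples.
The condition $x_1\cdots x_r\in S$ defines an $r$-partite $r$-graph with $rq^k$ vertices and $q^{(r-1)k+1}$ edges.
Fixing vertices in $r-2$ different parts leaves a condition $(gxg')(yg'')\in S$ on the other two, which again describes a copy of $G(\Gamma,S)$.
So the $r$-graph obtained by inserting the same $r-2$ new vertices into every edge of $C_{2\ell}$ has extremal number $\Omega(n^{r-1+1/\lceil(3\ell-3)/2\rceil})$.
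\end{rmk}

\section{Wenger's construction and $8$-cycles}
\label{sec:wenger}

We now turn to the graphs $W(k,q)$, and assume throughout that $q$ is odd.

\subsection{Proof of Proposition~\ref{prop:monomial}}

\begin{proof}[Proof of Proposition~\ref{prop:monomial}]
Let $(x_1,u_1),(y_1,v_1),\ldots,(x_\ell,u_\ell),(y_\ell,v_\ell)$ be a cycle in $W(k,q)$, with indices modulo $\ell$.
A neighbor of a given vertex is determined by its first coordinate, so $x_i\ne x_{i+1}$ and $y_i\ne y_{i+1}$.
Summing the equations $u_i-u_{i+1}=f(x_i,y_i)-f(x_{i+1},y_i)$ shows that
\begin{equation}
\label{eq:test}
\sum_{i=1}^{\ell}\bigl(g(x_i)-g(x_{i+1})\bigr)h(y_i)=0
\end{equation}
whenever $g(x)h(y)$ is one of the monomials in $f$.
It also holds when $g$ or $h$ is constant.
By bilinearity, it holds for all polynomials with $\deg g\le1$ and $\deg h\le2$ if $k=3$, and for all those with $\deg g,\deg h\le2$ if $k=5$.

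For $k=\ell=3$, take $g(t)=t$ and $h(t)=(t-y_2)(t-y_3)$.
Then (\ref{eq:test}) reads $(x_1-x_2)(y_1-y_2)(y_1-y_3)=0$, which is false.

Now let $k=5$ and $\ell=4$.
If $x_1=x_3$ and $x_2=x_4$, then taking $g(t)=t$ and $h(t)=t,t^2$ gives $y_1+y_3=y_2+y_4$ and $y_1^2+y_3^2=y_2^2+y_4^2$.
As $q$ is odd, we get $y_1y_3=y_2y_4$, and so $y_1\in\{y_2,y_4\}$, which is false.
Thus $x_i\ne x_{i+2}$ for some $i$.
The set of four monomials is symmetric in $x$ and $y$, so likewise $y_j\ne y_{j+2}$ for some $j$.
One of the two neighbors of $(y_j,v_j)$ on the cycle has index $i$ or $i+2$.
Renumbering the cycle to begin with that neighbor followed by $(y_j,v_j)$, we may assume that $x_1\ne x_3$ and $y_1\ne y_3$.
Take $g(t)=(t-x_2)(t-x_3)$ and $h(t)=(t-y_3)(t-y_4)$.
Only the first term of (\ref{eq:test}) survives, and it gives
\[
(x_1-x_2)(x_1-x_3)(y_1-y_3)(y_1-y_4)=0,
\]
although all four factors are nonzero.
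\end{proof}

\subsection{The 3-graphs $W_3(k,q)$}

The passage to 3-graphs is the one Liu~\cite{Liu} uses for Wenger graphs, and the resulting hypergraphs belong to a family introduced by Lazebnik and Mubayi~\cite{LM}.
On three copies of $\bbF_q\times\bbF_q^{k-1}$, let $(x,u),(y,v),(t,w)$ form an edge of $W_3(k,q)$ when
\[
u+v+w=f(x,y)+f(y,t)+f(t,x).
\]
There are $3q^k$ vertices, and there are $q^{2k+1}$ edges because $w$ is determined by the other variables.
The bijections $(x,u)\mapsto(x,u+w-f(t,x))$ and $(y,v)\mapsto(y,v-f(y,t))$ identify the link of $(t,w)$, apart from its isolated vertices, with $W(k,q)$.
By cyclic symmetry the same holds for every link.
Proposition~\ref{prop:monomial} then shows that $W_3(3,q)$ is $\widetilde C_6$-free and $W_3(5,q)$ is $\widetilde C_8$-free.
Since powers of $3$ are odd, this is a second complete proof of Theorem~1.2 of~\cite{Mukherjee}.

\end{document}
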